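\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\bb}{\mathbb}
\newcommand{\cl}{\mathcal}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\title{Degree of the Exceptional Component of Foliations in $\PP^3$\\ from Five Bilinear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rossini and Vainsencher that the exceptional component $E(3)$ of the space of foliations of degree two and codimension one in $\PP^3$ has degree $168208$. The exceptional forms attached to a complete flag lie in a vector space of dimension $13$, where integrability amounts to five bilinear equations. These equations cut out two varieties, each with multiplicity one: a birational model of $E(3)$ and an explicit projective bundle. The degree is then an integral over the flag variety, which we evaluate by hand.
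\end{abstract}

\section{Introduction}

Foliations of codimension one and degree two in the complex projective space $\PP^3$ are defined by forms $\omega=\sum A_j\,dx_j$, where $A_0,\dots,A_3$ are cubics without a common factor, $\sum x_jA_j=0$ and $\omega\wedge d\omega=0$. They make up a locally closed subset of
\[
\PP^{44}=\PP\big(H^0(\Omega^1_{\PP^3}(4))\big).
\]
Cerveau and Lins Neto \cite{CL} proved that its closure has six irreducible components. One consists of linear pull-backs, two are rational and two are logarithmic. The sixth is the \emph{exceptional component} $E(3)$, the closure of the $\operatorname{Aut}\PP^3$-orbit of
\[
\omega_0=\frac{3f_0\,dg_0-2g_0\,df_0}{x_0},\qquad
f_0=x_0^2x_3-x_0x_1x_2+\frac{x_1^3}{3},\quad g_0=x_0x_2-\frac{x_1^2}{2}.
\]

The two rational components have degrees $1430$ and $700$ by \cite{CPV}, and the pull-back component has degree $1320$ by \cite{FV}. The value
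\[
\deg E(3)=168208
\]
was found by Rossini and Vainsencher \cite{RV}, with the details in Rossini's thesis \cite{R}. They resolve the rational map $(g,f)\mapsto\omega$ by four blowups, which are verified chart by chart with \emph{Macaulay2}. They then sum Bott's formula, again by computer, over $1728$ fixed points and $120$ fixed lines. We know of no other proof. The recent study of the boundary of $E(3)$ by Alc\'antara and Cerveau \cite{AC} quotes the degree from \cite{RV}.

Our strategy is to use equations in place of a parametrization, so that there is no rational map to resolve. We take a tower of two projective bundles over the variety $\bb F$ of complete flags,
\[
\bb Z\xrightarrow{\ \PP^9\text{-bundle}\ }\bb X\xrightarrow{\ \PP^3\text{-bundle}\ }\bb F ,
\]
with a tautological morphism $\bb Z\to\PP^{44}$. Integrability gives a section of a vector bundle of rank five on $\bb Z$. We show in Section \ref{sec2} that its zero scheme has the expected dimension and two components. One is birational to $E(3)$. The other is a $\PP^6$-bundle over a $\PP^1$-bundle over $\bb F$, so its contribution is easy to subtract. In Section \ref{sec3} we evaluate the resulting integral over $\bb F$ and obtain the degree (Theorem \ref{main}).

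Several ingredients come from \cite{R,RV}: working over $\bb F$, reading the flag from the singular locus, the four-dimensional space of special quadrics, and the use of Bott's formula, here needed only on $\bb F$. No result of those papers is assumed. The torus weights of the forms attached to a flag are also listed in \cite[\S5]{AC}. Subtracting a residual component is a classical device, see \cite[Ch.~9]{F}. The idea of localizing at roots of unity is borrowed from the Vafa--Intriligator formula, cf.\ \cite{MO}.

\subsection{Notation and conventions}

Let $S_1=\spn{x_0,x_1,x_2,x_3}$, and let $B\subset GL(S_1)$ be the stabilizer of the flag
\[
\varphi_0:\quad \spn{x_0}\subset\spn{x_0,x_1}\subset\spn{x_0,x_1,x_2}.
\]
Thus $\bb F=GL(S_1)/B$ has dimension $6$. A $B$-module $V$ determines an equivariant vector bundle on $\bb F$ with fiber $V$ at $\varphi_0$, which we denote by the calligraphic letter $\cl V$. The flag itself gives $0=\cl E_0\subset\cl E_1\subset\cl E_2\subset\cl E_3\subset\cl E_4=S_1$.

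We say that a bundle $\cl V$ has \emph{roots} $u_1,\dots,u_r$ if it has a filtration whose quotients are line bundles with first Chern classes $-u_1,\dots,-u_r$. Then $c(\cl V)=\prod(1-u_j)$. Let $w_j$ be the root of $\cl E_{j+1}/\cl E_j$, so that $w_0+w_1+w_2+w_3=0$. Since $B$ is solvable, the roots of an equivariant bundle are read from a basis of eigenvectors of the diagonal torus: a vector that transforms like $\prod x_j^{k_j}$ gives the root $\sum k_jw_j$.

Let $\pi:\PP(\cl V)\to S$ be the bundle of lines in a bundle of rank $r$, and let $\xi=c_1(\cl O(1))$. By \cite[\S\S3.1--3.2]{F}, $\pi_*(1-\xi)^{-1}=c(\cl V)^{-1}$. In particular, $\pi_*\xi^k=0$ for $k<r-1$, $\pi_*\xi^{r-1}=1$ and $\pi_*\xi^r=\sum u_j$. Hence, for a polynomial $P$ whose coefficients are classes on $S$,
\begin{equation}\label{push}
\pi_*\frac{P(\xi)}{1-\xi}=\frac{P(1)}{c(\cl V)}-\pi_*\frac{P(\xi)-P(1)}{\xi-1},
\end{equation}
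and the last term vanishes if $\deg P<r$.

Twisted forms will be written in the chart $(1:x:y:z)$. Every $1$-form in $x,y,z$ with coefficients of degree at most two is the restriction of a unique element of $H^0(\Omega^1_{\PP^3}(4))$. Up to scalar factors, $B$ acts by the affine substitutions that preserve $\spn{1,x}$ and $\spn{1,x,y}$.

\section{Description of the Exceptional Component}\label{sec2}

\subsection{The forms attached to a complete flag}

Put
\[
\theta(f,g)=3f\,dg-2g\,df,\qquad \sigma(l,q)=4q\,dl-l\,dq .
\]
In the affine chart we have $g_0=y-x^2/2$ and
\begin{equation}\label{om0}
\omega_0=\theta(z,g_0)+2y^2dx-xy\,dy=(2y^2-3xz)\,dx+(3z-xy)\,dy+(x^2-2y)\,dz .
\end{equation}

\begin{lemma}\label{stab}
The stabilizer of $[\omega_0]\in\PP^{44}$ is contained in $B$, and the orbit of $[\omega_0]$ has dimension at least $13$.
\end{lemma}

\begin{proof}
By \eqref{om0}, the zeros of $\omega_0$ in the chart are the points $(1:x:x^2/2:x^3/6)$. Their closure is a twisted cubic through $p_0=(0:0:0:1)$. At the points of the plane $x_0=0$ we have $\omega_0=x_1(2x_1x_3-x_2^2)\,dx_0$. So the remaining zeros form the line $x_0=x_1=0$ and a smooth conic, which meet only at $p_0$.

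The stabilizer preserves each of the three curves. It therefore preserves $p_0$, the line and the plane of the conic, that is, the flag $\varphi_0$. Its image in $\operatorname{Aut}\PP^3$ acts faithfully on the twisted cubic and fixes a point of it, so it has dimension at most $2$. Finally, $\dim\operatorname{Aut}\PP^3=15$.
\end{proof}

Let $H$ be the span of the forms $\sigma(l,q)$, where $l\in\spn{1,x}$ and $q\in\bb C[x,y]$ has degree at most two. This space is $B$-stable by its definition. Taking $l$ and $q$ to be monomials, we see that it has dimension $9$ and consists of the forms
\begin{equation}\label{eta}
\begin{split}
\eta={}&(a_0+a_1x+a_2x^2)\,dx+a_3\,dy+a_4(4y\,dx-x\,dy)+a_5(y\,dx+x\,dy)\\
&+a_6(3xy\,dx-x^2dy)+a_7\,y\,dy+a_8(2y^2dx-xy\,dy).
\end{split}
\end{equation}
The \emph{special quadrics} of \cite{R,RV} are the polynomials
\[
g=b_0+b_1x+b_2y+b_3x^2 .
\]
They also form a $B$-stable space. Define
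\[
V=\{\theta(z,g)+\eta\ :\ g\text{ special},\ \eta\in H\}.
\]
The coefficient of $dz$ determines $g$. So $\dim V=13$, and $\PP(V/H)$ is the $\PP^3$ of special quadrics.

\begin{lemma}
The space $V$ is $B$-stable and contains $\omega_0$.
\end{lemma}

\begin{proof}
For stability, it suffices to check that $\theta(f,g)\in H$ for $f\in\{1,x,y\}$ and $g\in\{1,x,y,x^2\}$. If $g\neq x^2$, then $\theta(f,g)$ is a form in $x,y$ with coefficients of degree at most one, and $H$ contains all such forms. If $g=x^2$, we get $6x\,dx$, $4x^2dx$ and $2(3xy\,dx-x^2dy)$. The second assertion follows from \eqref{om0}.
\end{proof}

\subsection{The integrability condition}

Write $\eta=\eta_1dx+\eta_2dy$ as in \eqref{eta}. Then $d\eta=-5(a_4+a_6x+a_8y)\,dx\wedge dy$. For a scalar $\tau$ and $\omega=\tau\,\theta(z,g)+\eta$ we have $d\omega=5\tau\,dz\wedge dg+d\eta$. Hence
\begin{equation}\label{int}
\begin{split}
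\omega\wedge d\omega&=\tau\,dz\wedge(5\,dg\wedge\eta-2g\,d\eta)\\
&=5\tau\,\big(g_x\eta_2-g_y\eta_1+2g\,(a_4+a_6x+a_8y)\big)\,dx\wedge dy\wedge dz\\
&=5\tau\,(e_1+e_2x+e_3x^2+e_4y+e_5xy)\,dx\wedge dy\wedge dz .
\end{split}
\end{equation}
Here the terms in $x^3$, $x^2y$ and $y^2$ have cancelled, and
\begin{equation}\label{eqs}
\left\{
\begin{aligned}
e_1&=2b_0a_4+b_1a_3-b_2a_0,\\
e_2&=2b_0a_6+b_1(a_4+a_5)+2b_3a_3-b_2a_1,\\
e_3&=b_1a_6+2b_3a_5-b_2a_2,\\
e_4&=2b_0a_8+b_1a_7-b_2(2a_4+a_5),\\
e_5&=b_1a_8+2b_3a_7-b_2a_6 .
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{rank}
Fix a special quadric $g\ne0$. As linear forms in $a_0,\dots,a_8$, the expressions \eqref{eqs} have rank $3$ if $g=l^2$ for some $l\in\spn{1,x}$, and rank $5$ otherwise.
\end{lemma}

\begin{proof}
Consider a relation $\sum r_je_j=0$. If $b_2\neq0$, the coefficients of $a_0,a_1,a_2,a_5,a_6$ give in turn $r_1=\dots=r_5=0$.

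If $b_2=0$, the relation says exactly that the matrix
\[
\begin{pmatrix}b_1&2b_3\\2b_0&b_1\end{pmatrix}
\]
kills the three vectors $(r_1,r_2)$, $(r_2,r_3)$ and $(r_4,r_5)$. This matrix is invertible unless $g$ is a square. For $g=(l_0+l_1x)^2$ the conditions become
\[
l_0r_1+l_1r_2=l_0r_2+l_1r_3=l_0r_4+l_1r_5=0 .
\]
They are independent for every $(l_0,l_1)\ne(0,0)$, so the space of relations has dimension two.
\end{proof}

\subsection{Construction of a parameter space}

Let $\bb X=\PP(\cl V/\cl H)$, a $\PP^3$-bundle over $\bb F$. The squares $g=l^2$ form a bundle of conics $C\subset\bb X$, isomorphic to $\PP(\cl E_2)$. On $\bb X$, let $\cl V'\subset\cl V$ be the preimage of $\cl O_{\bb X}(-1)$, so that
\[
0\to\cl H\to\cl V'\to\cl O_{\bb X}(-1)\to0
\]
is exact (pullbacks omitted). Set
\[
\bb Z=\PP(\cl V'),\qquad \zeta=c_1(\cl O_{\bb X}(1)),\qquad \xi=c_1(\cl O_{\bb Z}(1)).
\]
The variety $\bb Z$ is smooth and projective, of dimension $6+3+9=18$. Its points over $\varphi_0$ are the pairs $([g],[\omega])$ with $\omega=\tau\,\theta(z,g)+\eta$. The inclusion $\cl V'\subset H^0(\Omega^1_{\PP^3}(4))$ gives an equivariant morphism
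\[
\Phi:\bb Z\to\PP^{44},\qquad ([g],[\omega])\mapsto[\omega],
\]
which pulls the hyperplane class back to $\xi$.

The space
\[
N=\spn{1,x,x^2,y,xy}\,dx\wedge dy\wedge dz\ \subset\ H^0(\Omega^3_{\PP^3}(8))
\]
is $B$-stable. By \eqref{int}, $\omega\wedge d\omega$ is a section of $\cl N\otimes\cl O_{\bb Z}(2)$ that vanishes on the divisor $\tau=0$. This divisor is the zero scheme of the natural map $\cl O_{\bb Z}(-1)\to\cl O_{\bb X}(-1)$. Dividing by that map, we obtain an invariant section
\[
s\in H^0\big(\bb Z,\ \cl N\otimes\cl O_{\bb Z}(1)\otimes\cl O_{\bb X}(1)\big).
\]
Its zero scheme $Z(s)$ is a fiber bundle over $\bb F$, whose fiber over $\varphi_0$ is defined by $e_1=\dots=e_5=0$.

By Lemma \ref{rank}, the part of $Z(s)$ over $\bb X\setminus C$ is a $\PP^4$-bundle. We call its closure $\bb Y$. The part over $C$ is a $\PP^6$-bundle $R=\PP(\cl K)$, where $\cl K\subset\cl V'|_C$ is a subbundle of rank $7$. Both $\bb Y$ and $R$ are irreducible, of dimension $9+4=7+6=13$.

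\begin{prop}\label{class}
We have $c_5\big(\cl N\otimes\cl O_{\bb Z}(1)\otimes\cl O_{\bb X}(1)\big)=[\bb Y]+[R]$.
\end{prop}

\begin{proof}
The scheme $Z(s)$ has codimension $5$ in a smooth variety, so its cycle represents the top Chern class \cite[\S14.1]{F}. It remains to see that both multiplicities are one. Over $\bb X\setminus C$ the scheme $Z(s)$ is smooth. On $R$, take the point where $g=x^2$, $a_0=a_8=1$, and $\tau$ and the other $a_j$ vanish. In the chart $b_3=a_0=1$, the differentials of $e_1,\dots,e_5$ at this point are
\[
-db_2,\qquad 2\,da_3,\qquad 2\,da_5,\qquad 2\,db_0,\qquad db_1+2\,da_7 .
\]
They are independent, so $Z(s)$ is smooth at this point as well.
\end{proof}

\begin{prop}\label{bir}
The morphism $\Phi$ maps $\bb Y$ birationally onto $E(3)$. Hence $\deg E(3)=\int_{\bb Y}\xi^{13}$.
\end{prop}

\begin{proof}
The point $y_0=([g_0],[\omega_0])$ has $\tau=a_8=b_2=1$, $b_3=-1/2$ and no other nonzero coordinate. All the $e_j$ vanish there and $g_0$ is not a square, so $y_0\in\bb Y$. Thus $\Phi(\bb Y)$ is closed, irreducible, of dimension at most $13$, and contains the orbit of $[\omega_0]$. By Lemma \ref{stab}, it equals $E(3)$ and has dimension $13$.

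The stabilizer of $[\omega_0]$ lies in $B$. It therefore fixes the image $[g_0]$ of $[\omega_0]$ in $\PP(V/H)$, and so it fixes $y_0$. Hence $\Phi$ maps the orbit of $y_0$ bijectively onto that of $[\omega_0]$. Both orbits have dimension $13$, so they are open and dense in $\bb Y$ and $E(3)$ respectively.
\end{proof}

\subsection{The residual component}

Let $A=\spn{dx,\,x\,dx,\,x^2dx}$, a $B$-submodule of $H$. Let $\cl L\subset\cl E_2$ be the tautological line bundle on $C=\PP(\cl E_2)$.

\begin{lemma}\label{K}
The bundle $\cl K$ contains $\cl A$, and
\[
\cl K/\cl A\simeq\cl E_1\otimes\cl L\otimes\frac{\Sym^2\cl E_3+\cl L\cdot S_1}{\Sym^2\cl E_2}.
\]
\end{lemma}

\begin{proof}
Fix $l\in\spn{1,x}$, $l\neq0$, and note that $\theta(z,l^2)=2\sigma(l,lz)$. Consider the forms
\[
a(x)\,dx+\sigma(l,q)=l^5\left(\frac{a(x)}{l^5}\,dx-d\Big(\frac q{l^4}\Big)\right),
\qquad \deg a\le2,\quad q\in\spn{y,\,xy,\,y^2,\,lz}.
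\]
They lie in the fiber of $\cl V'$ at $[l^2]$. They are integrable, being multiples of closed forms. By \eqref{int}, those with $\tau\neq0$ lie in the fiber of $\cl K$, and so by linearity all of them do. The coefficients of $dy$ and $dz$ are $-lq_y$ and $-lq_z$, and they determine $q$. Hence these forms make up a space of dimension $7$, which is the whole fiber.

In homogeneous coordinates, $\sigma$ is the equivariant trilinear map
\[
(x_0,l,q)\mapsto 4x_0q\,dl-x_0l\,dq-2lq\,dx_0 .
\]
It takes values in $A$ when $q\in\Sym^2\spn{x_0,x_1}$. It therefore induces the stated isomorphism.
\end{proof}

\section{Calculation of the Degree}\label{sec3}

\subsection{An integral over the flag variety}

Put
\[
\alpha=w_0-w_1,\qquad \beta=w_1-w_2,\qquad m=w_0-w_3,\qquad n=1-m ,
\]
so that $4w_0=m+2\alpha+\beta$. Take a monomial form of degrees $k_1,k_2,k_3$ in $x,y,z$, where $dx$ counts as $x$, and so on. As a section of $\Omega^p_{\PP^3}(k)$ it gives the root $kw_0-k_1\alpha-k_2(\alpha+\beta)-k_3m$. We find the following roots.
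\begin{equation}\label{roots}
\begin{array}{ll}
\cl A: & m+\alpha+\beta,\quad m+\beta,\quad m-\alpha+\beta;\\[2pt]
\cl H/\cl A: & m+\alpha,\quad m,\quad m,\quad m-\alpha,\quad m-\beta,\quad m-\alpha-\beta;\\[2pt]
\cl V/\cl H: & \gamma_0=2\alpha+\beta,\quad \gamma_1=\alpha+\beta,\quad \gamma_2=\alpha,\quad \gamma_3=\beta;\\[2pt]
\cl N: & m,\quad m+\gamma_0,\quad m+\gamma_1,\quad m+\gamma_2,\quad m+\gamma_3 .
\end{array}
\end{equation}
From now on we regard $c(\cl V)$ as the polynomial $\prod(1-u)$ in $\alpha,\beta,m$, where $u$ runs over the thirteen entries of the first three rows.

\begin{theorem}\label{integral}
We have $\displaystyle\deg E(3)=\int_{\bb F}\frac{M}{c(\cl V)}$, where
\begin{align*}
M&=(2-m)\prod_{j=0}^3(2-m-\gamma_j)-(6-5m)\prod_{j=0}^3(1-\gamma_j)-n(1-\alpha)(1-\alpha-\beta)\,\rho,\\
\rho&=(1-\beta)(3n+\alpha+2\beta)+2(n-\alpha)(n+\beta).
\end{align*}
\end{theorem}

\begin{proof}
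Let $\nu$ run over the roots of $\cl N$. Propositions \ref{class} and \ref{bir} give
\begin{equation}\label{diff}
\deg E(3)=\int_{\bb Z}\frac{\prod(\xi+\zeta-\nu)}{1-\xi}-\int_R\frac1{1-\xi}.
\end{equation}
We push both integrands down to $\bb F$.

Put $P(\zeta)=\prod(1+\zeta-\nu)$. Since $\cl V'$ has rank $10>5$, formula \eqref{push} sends the first integrand to $P(\zeta)/\big((1-\zeta)\,c(\cl H)\big)$ on $\bb X$. Next,
\[
\frac{P(\zeta)-P(1)}{\zeta-1}=\zeta^4+\Big(6-\sum\nu\Big)\zeta^3+\text{lower powers of }\zeta
\]
pushes forward to $\sum\gamma_j+6-\sum\nu=6-5m$ on $\bb F$. So a second use of \eqref{push} gives
\[
\frac{P(1)}{c(\cl V)}-\frac{6-5m}{c(\cl H)} .
\]
This accounts for the first two terms of $M$.

The second integrand of \eqref{diff} pushes forward to $1/c(\cl K)$ on $C$. Write the root of $\cl L$ as $\lambda=w_1+\mu$. By Lemma \ref{K}, the roots of $\cl K/\cl A$ are obtained by adding $w_0+\lambda$ to $w_0+w_2$, $w_1+w_2$, $2w_2$ and $\lambda+w_3$. Thus $c(\cl K)=c(\cl A)\,k(\mu)$, where
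\[
k(\mu)=(n-\mu)(n+\alpha-\mu)(n+\alpha+\beta-\mu)(1-\beta-2\mu).
\]
On $C=\PP(\cl E_2)$ we have $(\lambda-w_0)(\lambda-w_1)=0$, that is, $\mu^2=\alpha\mu$. The classes $1$ and $\mu$ push forward to $0$ and $1$. Hence a power series $\psi(\mu)$ pushes forward to the formal quotient $(\psi(\alpha)-\psi(0))/\alpha$. Now
\[
k(0)-k(\alpha)=\alpha n\rho,\qquad c(\cl V)=c(\cl A)\,k(0)\,k(\alpha)\,(1-\alpha)(1-\alpha-\beta),
\]
the second identity by \eqref{roots}. Therefore $1/c(\cl K)$ pushes forward to $n(1-\alpha)(1-\alpha-\beta)\rho/c(\cl V)$, which gives the last term of $M$.
\end{proof}

\begin{remark}
The constant term of $M$ is $32-6-5=21$. This is the degree of the variety of exceptional foliations over a fixed flag, in agreement with \cite{R}.
\end{remark}

\subsection{Action of a torus}

The diagonal torus has $24$ fixed points on $\bb F$, and Bott's residue formula (see \cite{EG}) takes the following form. If $P$ is a homogeneous polynomial of degree $6$, then
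\begin{equation}\label{bott}
\int_{\bb F}P(w_0,\dots,w_3)=\sum_{u}\frac{P(u)}{\Delta(u)},\qquad \Delta(u)=\prod_{j<k}(u_j-u_k),
\end{equation}
where $u=(u_0,\dots,u_3)$ runs over the orderings of the four weights. This is an identity of rational functions, so any four distinct complex numbers may serve as weights. We take $1,i,-1,-i$, where $i^2=-1$.

\begin{lemma}\label{three}
Let $P(\alpha,\beta,m)$ be homogeneous of degree $6$ with real coefficients. Then
\[
\int_{\bb F}P=4\re\big(P(v_1)-P(v_2)-P(v_3)\big),
\]
where $v_1=(i,\,1,\,1)$, $v_2=(1+i,\,-1,\,1)$ and $v_3=(i,\,1-i,\,1+i)$.
\end{lemma}

\begin{proof}
Multiplication by $i$ and complex conjugation generate a group of order $8$, which acts freely on the $24$ orderings. The first operation preserves $P/\Delta$ and the second conjugates it. So each of the three orbits contributes $8\re(P/\Delta)$ to \eqref{bott}. The orbits are distinguished by the position of $-u_0$ in $u$, and we choose these representatives:
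\[
\begin{array}{c|c|c}
u&(\alpha,\beta,m)&\Delta(u)\\\hline
(1,-i,-1,i)&(1-i)\,v_1&16i\\
(1,-1,-i,i)&(1-i)\,v_2&-16i\\
(1,-i,i,-1)&(1-i)\,v_3&-16i
\end{array}
\]
The formula follows because $(1-i)^6=8i$.
\end{proof}

\subsection{Sum of the contributions}

We apply Lemma \ref{three} to the part of degree $6$ of the power series $M/c(\cl V)$. Its value at $v_k$ is the coefficient of $t^6$ after the substitution $(\alpha,\beta,m)=tv_k$. Write
\[
\Pi(u_1,\dots,u_r)=(1-u_1t)\cdots(1-u_rt).
\]
By \eqref{roots}, the denominator $c(\cl V)$ becomes
\[
\begin{array}{ll}
\Pi(2+i,\,2,\,2-i,\,1+i,\,1,\,1,\,1-i,\,0,\,-i,\,1+2i,\,1+i,\,i,\,1)&\text{at }tv_1,\\[2pt]
\Pi(1+i,\,0,\,-1-i,\,2+i,\,1,\,1,\,-i,\,2,\,1-i,\,1+2i,\,i,\,1+i,\,-1)&\text{at }tv_2,\\[2pt]
\Pi(2+i,\,2,\,2-i,\,1+2i,\,1+i,\,1+i,\,1,\,2i,\,i,\,1+i,\,1,\,i,\,1-i)&\text{at }tv_3.
\end{array}
\]
At the same three points $\rho$ becomes, respectively,
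\[
5-(6+i)t+(1-i)t^2,\qquad 5-(9+i)t+(4+5i)t^2,\qquad 5-(6+9i)t+(-3+7i)t^2 .
\]
Multiplying out the three terms of $M$, we get
\[
\begin{array}{ll}
M(tv_1)=\Pi(1,1,1+i)\,M_1,\quad&M_1=21-(26+8i)t+(13+6i)t^2,\\[2pt]
M(tv_2)=\Pi(1,1+i)\,M_2,&M_2=21-(24+8i)t+(14+9i)t^2+(5-i)t^3,\\[2pt]
M(tv_3)=\Pi(1,1+i)\,M_3,&M_3=21-(47+45i)t+(1+64i)t^2+(13-13i)t^3 .
\end{array}
\]
After cancelling common factors, $\deg E(3)$ is four times the real part of the coefficient of $t^6$ in
\[
\frac{F_1-F_2-F_3}{\Pi(i,\,2+i,\,1+2i)\ \Pi(1,\,2,\,1+i,\,1-i)},
\]
where
\[
F_1=\frac{M_1}{\Pi(2-i,\,-i)},\qquad F_2=\frac{M_2}{\Pi(-1,\,-i,\,-1-i)},\qquad F_3=\frac{M_3}{\Pi(1+i,\,i,\,2i,\,2-i)} .
\]
Dividing a series $\sum c_jt^j$ by $1-ut$ gives the series with coefficients $c_0'=c_0$ and $c'_j=c_j+uc'_{j-1}$. Table \ref{tab} carries out twelve such divisions.

\begin{table}[ht]
\centering
\caption{A row labelled by a number $u$ is the previous row divided by $1-ut$. The first three blocks end with $F_1$, $F_2$ and $F_3$.}\label{tab}
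\medskip
{\footnotesize\setlength{\arraycolsep}{3pt}
$\begin{array}{c|rrrrrrr}\hline
&1&t&t^2&t^3&t^4&t^5&t^6\\\hline
M_1&21&-26-8i&13+6i&0&0&0&0\\
2-i&21&16-29i&16-68i&-36-152i&-224-268i&-716-312i&-1744+92i\\
-i&21&16-50i&-34-84i&-120-118i&-342-148i&-864+30i&-1714+956i\\\hline
M_2&21&-24-8i&14+9i&5-i&0&0&0\\
-1&21&-45-8i&59+17i&-54-18i&54+18i&-54-18i&54+18i\\
-i&21&-45-29i&30+62i&8-48i&6+10i&-44-24i&30+62i\\
-1-i&21&-66-50i&46+178i&140-272i&-406+142i&504+240i&-234-682i\\\hline
M_3&21&-47-45i&1+64i&13-13i&0&0&0\\
1+i&21&-26-24i&-1+14i&-2&-2-2i&-4i&4-4i\\
i&21&-26-3i&2-12i&10+2i&-4+8i&-8-8i&12-12i\\
2i&21&-26+39i&-76-64i&138-150i&296+284i&-576+584i&-1156-1164i\\
2-i&21&16+18i&-26-44i&42-212i&168-182i&-422+52i&-1948-638i\\\hline
F_1{-}F_2{-}F_3&-21&66-18i&-54-218i&-302+366i&-104-108i&-946-262i&468+2276i\\
i&-21&66-39i&-15-152i&-150+351i&-455-258i&-688-717i&1185+1588i\\
2+i&-21&24-60i&93-248i&284-52i&165-78i&-280-708i&1333-108i\\
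1+2i&-21&3-102i&300-344i&1272+204i&1029+2670i&-4591+4020i&-11298-5270i\\\hline
\end{array}$}
\end{table}

The remaining factor has real coefficients:
\[
\frac1{\Pi(1,2,1+i,1-i)}=\frac1{1-5t+10t^2-10t^3+4t^4}
=1+5t+15t^2+35t^3+71t^4+135t^5+255t^6+\cdots
\]
Multiply it by the real part of the last row of Table \ref{tab}. The coefficient of $t^6$ is
\[
-21\cdot255+3\cdot135+300\cdot71+1272\cdot35+1029\cdot15-4591\cdot5-11298=42052 .
\]
Since $4\cdot42052=168208$, we have proved the following.

\begin{theorem}[Rossini--Vainsencher]\label{main}
The exceptional component $E(3)\subset\PP^{44}$ has degree $\mathbf{168208}$.
\end{theorem}

\begin{thebibliography}{9}

\bibitem{AC} C.~R. Alc\'antara and D. Cerveau, \emph{The geometry of the exceptional component of degree two foliations on $\PP^3$}, arXiv:2608.26470 (2026).

\bibitem{CL} D. Cerveau and A. Lins Neto, \emph{Irreducible components of the space of holomorphic foliations of degree two in $\mathbf{CP}(n)$, $n\ge3$}, Ann. of Math. (2) \textbf{143} (1996), 577--612.

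\bibitem{CPV} F. Cukierman, J.~V. Pereira and I. Vainsencher, \emph{Stability of foliations induced by rational maps}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{18} (2009), 685--715.

\bibitem{EG} D. Edidin and W. Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. \textbf{120} (1998), 619--636.

\bibitem{FV} V. Ferrer and I. Vainsencher, \emph{Linear pullback components of the space of codimension one foliations}, arXiv:2003.12019 (2020).

\bibitem{F} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{MO} A. Marian and D. Oprea, \emph{Virtual intersections on the Quot scheme and Vafa--Intriligator formulas}, arXiv:math/0505685 (2005).

\bibitem{R} A.~A.~G. Rossini, \emph{Degree of the exceptional component of the space of holomorphic foliations of degree two and codimension one in $\PP^3$}, Ph.D. thesis, Universidade Federal de Minas Gerais, 2018.

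\bibitem{RV} A. Rossini and I. Vainsencher, \emph{Degree of the exceptional component of foliations in $\PP^3$}, arXiv:1806.04814 (2018).

\end{thebibliography}
\end{document}
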